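\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[The Palais--Smale condition on Finsler manifolds]{On the Palais--Smale condition on Finsler manifolds: a short proof through momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C60, 58E05, 58E10}
\keywords{Finsler metrics, energy functional, Palais--Smale condition, Legendre map}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caponio, Javaloyes and Masiello that the energy functional of a forward or backward complete Finsler manifold satisfies the Palais--Smale condition under general boundary conditions. Along a Palais--Smale sequence, the momentum in the direction of a fixed vector field is relatively compact in $L^2$, and finitely many momenta control the velocity. The proof needs no localization in the manifold of curves, no weak limit and no quantitative convexity estimate. It also applies to metrics that are only $C^1$ and strictly convex.
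\end{abstract}

\maketitle

\section{Introduction}

Geodesics of non-reversible Finsler metrics describe optimal navigation, charged particles of fixed energy and light rays in stationary spacetimes; see \cite{CJM} and, for recent developments, \cite{CGM}. To count them by critical point theory one needs the Palais--Smale condition for the energy functional. Caponio, Javaloyes and Masiello established it in \cite[Theorem 3.1]{CJM}, for general boundary conditions and assuming completeness in one direction only.

Let us fix the terminology, for which \cite{BCS} is our reference. Let $M$ be a smooth, connected\footnote{Connectedness is no restriction. In Theorem~\ref{ps} all the curves meet a fixed compact set, so every sequence of them has a subsequence lying in a single component of $M$.} manifold of finite dimension. A \emph{Finsler metric} on $M$ is a continuous function $F\colon TM\to[0,+\infty)$, smooth and positive on $TM\setminus0$, such that $F(x,\lambda y)=\lambda F(x,y)$ for $\lambda>0$ and such that the fiberwise Hessian $g=\partial_{yy}L$ of
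\[
L=\tfrac12F^2
\]
is positive definite on $TM\setminus 0$. We do not assume that $F(x,-y)=F(x,y)$.

\begin{remark}\label{basic}
Besides positivity and homogeneity, we shall use two properties of $L$.
\begin{itemize}
\item[(i)] \emph{$L$ is $C^1$ on $TM$.} Indeed, in coordinates $\partial_xL$ and $\partial_yL$ are positively homogeneous in $y$ of degrees $2$ and $1$, so they tend to $0$ at the zero section.
\item[(ii)] \emph{The Legendre map $y\mapsto\partial_yL(x,y)$ is injective on $T_xM$.} Indeed, if $v\neq0$, the function $t\mapsto\partial_yL(x,y+tv)[v]$ is continuous and has derivative $g(x,y+tv)[v,v]>0$ for all but at most one $t$. Hence it is strictly increasing.
\end{itemize}
\end{remark}

The distance $\dist(a,b)$ is the infimum of the lengths $\int F(x,\dot x)\,\de s$ of the piecewise smooth (equivalently, absolutely continuous) curves from $a$ to $b$. It is continuous, but in general not symmetric. The metric is \emph{forward complete} if a sequence $\{a_n\}$ converges whenever $\sup_{m\geq n}\dist(a_n,a_m)\to0$, and \emph{backward complete} if the metric $F(x,-y)$ is forward complete. By the Hopf--Rinow theorem \cite[Theorem 6.6.1]{BCS}, the balls $\{b:\dist(a,b)\leq R\}$ are compact in the first case, and the balls $\{b:\dist(b,a)\leq R\}$ are compact in the second.

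In this paper we give a new proof of the theorem of Caponio, Javaloyes and Masiello in its full generality (Theorem~\ref{ps}). The usual proofs test the differential of the energy on the difference of two curves, and much of their work goes into making sense of that difference on a manifold. We test it only on multiples $fX$ of fixed vector fields $X$ of $M$, which are available along all curves at once. This reduces the problem to one about real functions on an interval. In Section~\ref{sec:momenta} we compute these variations and show that the momenta appearing in them control the velocity. In Section~\ref{sec:ps} we prove that the momenta are relatively compact and deduce the theorem.

\section{The energy functional and its momenta}\label{sec:momenta}

We work on the manifold of $H^1$ curves, which Palais \cite{Palais} used for Riemannian geodesics and Mercuri \cite{Mercuri} for Finsler ones. Let $N$ be a smooth submanifold of $M\times M$, and let $\Lambda_N(M)$ be the Hilbert manifold of the $H^1$ curves $x\colon[0,1]\to M$ with $(x(0),x(1))\in N$; see \cite[\S\S2.3--2.4]{Klingenberg}. Its tangent space at $x$ consists of the $H^1$ vector fields $Z$ along $x$ with $(Z(0),Z(1))\in TN$, and carries the norm
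\[
\|Z\|_x^2=\int_0^1\big(h[Z,Z]+h[\nabla_{\dot x}Z,\nabla_{\dot x}Z]\big)\,\de s .
\]
Here $h$ is any complete Riemannian metric on $M$ and $\nabla$ is its Levi-Civita connection. The \emph{energy functional}
\[
J(x)=\int_0^1L(x,\dot x)\,\de s
\]
is of class $C^1$ on $\Lambda_N(M)$ (cf.\ \cite[Theorem 4.1]{Mercuri}), and $\|\de J(x)\|$ denotes the dual norm of its differential.

By Whitney's theorem we may regard $M$ as a closed submanifold of some $\R^k$. The topology of $\Lambda_N(M)$ is then the one induced by $H^1([0,1],\R^k)$, because the inclusion of $M$ and a tubular retraction onto $M$, being smooth, act continuously on $H^1$ curves. The embedding need not be isometric: over a compact subset of $M$, the metric $F$, the norm of $h$ and the Euclidean norm $|\cdot|$ are comparable. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and uniform norms on $[0,1]$, and $H^1_0$ for the space of real $H^1$ functions vanishing at $0$ and $1$. Such functions satisfy $\|f\|_\infty\leq\|\dot f\|_2$.

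Let $X$ be a smooth vector field on $M$ with local flow $\phi_t$. Put $L_t(x,y)=L\big(\phi_t(x),\de\phi_t(x)[y]\big)$ and
\[
p_X(x,y)=\partial_yL(x,y)[X(x)],\qquad q_X(x,y)=\partial_tL_t(x,y)\big|_{t=0}.
\]
The function $p_X$ is the \emph{momentum} in the direction of $X$. By Remark~\ref{basic}(i), $p_X$ and $q_X$ are continuous on $TM$. They are positively homogeneous in $y$ of degrees $1$ and $2$, so over any compact subset of $M$ we have, for some constant $C$,
\begin{equation}\label{growth}
|p_X(x,y)|\leq C|y|,\qquad|q_X(x,y)|\leq C|y|^2 .
\end{equation}
The following formula is the classical computation behind Noether's theorem.

\begin{lemma}\label{variation}
For every $x\in\Lambda_N(M)$ and every $f\in H^1_0$,
\[
\de J(x)[fX(x)]=\int_0^1\big(p_X(x,\dot x)\,\dot f+q_X(x,\dot x)\,f\big)\,\de s .
\]
\end{lemma}

\begin{proof}
For small $\tau$, the curves $x_\tau(s)=\phi_{\tau f(s)}(x(s))$ form a variation of $x$ with fixed endpoints and variation field $fX(x)$. Their velocity is $\de\phi_{\tau f}(x)[\dot x+\tau\dot fX(x)]$, so
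\[
J(x_\tau)=\int_0^1L_{\tau f}\big(x,\dot x+\tau\dot fX(x)\big)\,\de s .
\]
By homogeneity, the $\tau$-derivative of the integrand is bounded by a constant times the integrable function $(|\dot x|+|\dot f|)^2$. We may therefore differentiate under the integral sign at $\tau=0$.
\end{proof}

Let $X_i(x)$ be the orthogonal projection onto $T_xM$ of the $i$-th vector of the standard basis of $\R^k$, and set
\[
p=(p_{X_1},\dots,p_{X_k})\colon TM\to\R^k .
\]
The vectors $X_i(x)$ span $T_xM$, so $p$ is injective on each fiber by Remark~\ref{basic}(ii). A compactness argument, in the manner of Ehrling's lemma, turns this into an inequality.

\begin{lemma}\label{control}
Let $K\subset M$ be compact and let $\eps>0$. There is a constant $C_\eps$ such that, for all $x,x'\in K$, $y\in T_xM$ and $y'\in T_{x'}M$,
\[
|y-y'|\leq C_\eps\,|p(x,y)-p(x',y')|+\big(\eps+C_\eps|x-x'|\big)\big(|y|+|y'|\big).
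\]
\end{lemma}

\begin{proof}
Both sides are positively homogeneous of degree $1$ in $(y,y')$, so we may assume that $|y|+|y'|=1$. We may also assume that $|y-y'|\geq\eps$, since otherwise the inequality is clear. The quadruples $(x,y,x',y')$ that remain form a compact set. On this set the continuous function $|p(x,y)-p(x',y')|+|x-x'|$ has no zeros, because $p$ is injective on fibers; hence it is at least some $\delta>0$. As $|y-y'|\leq1$, we can take $C_\eps=1/\delta$.
\end{proof}

\section{On the compactness of Palais--Smale sequences}\label{sec:ps}

A sequence $\{x_n\}\subset\Lambda_N(M)$ is a \emph{Palais--Smale sequence} if $J(x_n)$ is bounded and $\|\de J(x_n)\|\to0$. The \emph{Palais--Smale condition} requires every such sequence to have a convergent subsequence.

For Finsler metrics this condition was studied in \cite{Mercuri} for loops in a compact manifold, and in \cite{KKV} for metrics dominating a complete Riemannian one. The proof in \cite{CJM} moves the problem to a time-dependent chart, following \cite[Appendix A]{AF}. It then splits $[0,1]$ into three sets, to deal with the failure of the mean value theorem at the zero section; see also \cite{Corona}. The shortest earlier proofs that we know concern smooth uniformly convex Lagrangians and descend from \cite{Palais,Benci}. Abbondandolo and Schwarz \cite[\S3]{AS} work in a chart adapted to the boundary conditions. Gong \cite[Proposition 9]{Gong}, in the case of loops, embeds $M$ in a Euclidean space, projects the difference between $x_n$ and its weak limit onto $TM$, and estimates the normal part separately. This scheme can be adapted to $F^2$; compare \cite{CC} for $C^1$ Lagrangians. It rests on the inequality
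\[
\big(\partial_yL(x,y)-\partial_yL(x,y')\big)[y-y']\geq c\,|y-y'|^2 .
\]
To use it one must carry the velocities of two different curves into the same fiber, and then show that the resulting errors tend to zero.

These steps do not occur below, since we evaluate $\partial_yL$ along each curve only at that curve's own velocity. Our model is the classical proof of the regularity of extremals, which treats the momentum first and then inverts the Legendre map; it is applied to critical points of $J$ in \cite[\S2]{CJM}. The related idea of obtaining the Palais--Smale condition by writing the differential as an invertible map plus a compact one is standard in linear spaces \cite[Ch.~II, \S2]{Struwe}; compare also \cite[Proposition 8]{BL} in sub-Riemannian geometry.

We shall use the fact that a bounded sequence in $H^1([0,1],\R^k)$ has a uniformly convergent subsequence, by the Cauchy--Schwarz inequality and the Arzel\`a--Ascoli theorem. The next lemma is a form of the well-known compactness of the inclusion $L^1\subset H^{-1}$ on an interval.

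\begin{lemma}\label{scalar}
Let $\{u_n\}$ be bounded in $L^2([0,1],\R)$. Suppose that there are a constant $C$ and numbers $\eps_n\to0$ such that
\[
\Big|\int_0^1u_n\dot f\,\de s\Big|\leq C\|f\|_\infty+\eps_n\|\dot f\|_2\qquad\text{for all }f\in H^1_0\text{ and all }n.
\]
Then a subsequence of $\{u_n\}$ converges in $L^2$.
\end{lemma}

\begin{proof}
Write $u_n=c_n+\dot f_n$, where $c_n=\int_0^1u_n\,\de s$ and $f_n\in H^1_0$. Then $\{c_n\}$ is bounded in $\R$ and $\{f_n\}$ is bounded in $H^1_0$. So, along a subsequence, $c_n$ converges and $f_n$ converges uniformly. Take $f=f_n-f_m$. Since $\dot f$ has mean zero,
\[
\|\dot f\|_2^2=\int_0^1(u_n-u_m)\dot f\,\de s\leq2C\|f\|_\infty+(\eps_n+\eps_m)\|\dot f\|_2\longrightarrow0
\]
as $n,m\to\infty$. Thus $\dot f_n$ converges in $L^2$, and so does $u_n$.
\end{proof}

\begin{theorem}[Caponio, Javaloyes and Masiello]\label{ps}
Let $N$ be a closed submanifold of $M\times M$. Suppose either that $F$ is forward complete and the projection of $N$ to the first factor is compact, or that $F$ is backward complete and the projection of $N$ to the second factor is compact. Then the Palais--Smale condition holds for $J$ on $\Lambda_N(M)$.
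\end{theorem}

\begin{proof}
Let $\{x_n\}$ be a Palais--Smale sequence. The length of $x_n$ is at most $\sqrt{2J(x_n)}$. In the forward case the points $x_n(0)$ lie in a compact set, so for a fixed $a\in M$ the distances
\[
\dist(a,x_n(s))\leq\dist(a,x_n(0))+\sqrt{2J(x_n)}
\]
are bounded. In the backward case $\dist(x_n(s),a)$ is bounded in the same way, using $x_n(1)$. By the Hopf--Rinow theorem, all the curves lie in one compact set $K$. Since $F$ and $|\cdot|$ are comparable over $K$, the number $A=\sup_n\|\dot x_n\|_2$ is finite. Passing to a subsequence, we may assume that $\{x_n\}$ converges uniformly.

Let $X$ be one of the fields $X_1,\dots,X_k$, let $f\in H^1_0$, and let $C$ denote various constants independent of $n$ and $f$. The covariant derivative of $fX(x_n)$ is $\dot fX+f\nabla_{\dot x_n}X$, and $X$ and $\nabla X$ are bounded on $K$. Hence
\[
\|fX(x_n)\|_{x_n}\leq C\big(\|f\|_\infty+\|\dot f\|_2+A\|f\|_\infty\big)\leq C\|\dot f\|_2 .
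\]
By \eqref{growth}, $p_X(x_n,\dot x_n)$ is bounded in $L^2$ and $q_X(x_n,\dot x_n)$ is bounded in $L^1$. Lemma~\ref{variation} therefore gives
\[
\Big|\int_0^1p_X(x_n,\dot x_n)\,\dot f\,\de s\Big|\leq C\|f\|_\infty+C\,\|\de J(x_n)\|\,\|\dot f\|_2 .
\]
Thus Lemma~\ref{scalar} applies to each of the $k$ components of $P_n=p(x_n,\dot x_n)$. Passing to a further subsequence, we may assume that $\{P_n\}$ converges in $L^2$.

Finally, for every $\eps>0$, Lemma~\ref{control} gives
\[
\|\dot x_n-\dot x_m\|_2\leq C_\eps\|P_n-P_m\|_2+2A\big(\eps+C_\eps\|x_n-x_m\|_\infty\big).
\]
The right-hand side tends to $2A\eps$ as $n,m\to\infty$. Since $\eps$ is arbitrary, $\{x_n\}$ is a Cauchy sequence in $H^1([0,1],\R^k)$. Its limit belongs to $\Lambda_N(M)$, because $M$ and $N$ are closed.
\end{proof}

Theorem~\ref{ps} is the compactness result from which \cite[\S\S3--4]{CJM} derive, by Lusternik--Schnirelmann theory, the existence and multiplicity of Finsler geodesics and of light rays. We close with two remarks on its hypotheses.

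\begin{remark}
Completeness and the compact projection of $N$ served only to confine the curves to a compact set. After that, the smoothness and convexity of $F$ entered only through Remark~\ref{basic}. Both properties stated there remain true if $F$ is merely $C^1$ on $TM\setminus0$ and $F^2$ is a strictly convex function on each fiber. The functional $J$ is then still $C^1$, since the usual dominated convergence argument (see the first part of the proof of \cite[Proposition 3.1]{AS}) needs only the continuity and growth of the first derivatives of $L$. So for these metrics too, with $N$ closed, every Palais--Smale sequence of curves lying in a compact set has a convergent subsequence. An example is $F(x,y)=(y_1^4+y_2^4)^{1/4}$ on the torus $\R^2/\mathbb{Z}^2$. Here $g$ degenerates along the axes, and the inequality displayed at the beginning of this section fails for every $c>0$.
\end{remark}

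\begin{remark}
The injectivity of the Legendre map cannot be dropped. Let $F$ be a norm on $\R^2$, of class $C^1$ away from $0$, with $F(y)=y_1$ whenever $|y_2|\leq y_1/2$; its unit ball may be taken to be a square with rounded corners. The curves
\[
x_n(s)=\Big(s,\frac{\sin(2\pi ns)}{8\pi n}\Big)
\]
join $(0,0)$ to $(1,0)$ and have $J(x_n)=1/2$. They are critical points for these fixed endpoints, since $\de J(x_n)[Z]=\int_0^1\dot Z_1\,\de s=0$. However, no subsequence of $\{\dot x_n\}$ converges in $L^2$.
\end{remark}

\end{document}
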